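\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\mE}{{\mathbb E}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\ind}{{\mathbf 1}}

\begin{document}

\title[Martin boundary of super-critical Galton-Watson processes]
{Large out-degrees and the Martin boundary of super-critical Galton-Watson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all non-negative martingales $h(n,Z_n)$ of a super-critical
Galton-Watson process whose offspring distribution is unbounded, charges zero and
has an exponential moment. They are the mixtures of the classical martingales
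obtained by conditioning on extinction or on the limit of the normalized process.
For these processes this answers the question of Athreya and Ney on the space-time
boundary, as far as extremal points are concerned. We also show that the statement
fails under any sub-exponential moment condition, and that without mass at zero it
fails even for arbitrarily light tails. The last result disproves conjectures of
Abraham and Delmas. The three proofs isolate the nodes of largest out-degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(Z_n)$ be the generation sizes of a Galton-Watson tree (GW tree) with offspring
distribution $p$ and mean $\mu\in(1,\infty)$. In \cite{AN70}, Athreya and Ney studied
its space-time Martin boundary, which describes the non-negative martingales of the
form $h(n,Z_n)$. Conditioning on $Z_n=a_n$ with $a_n/\mu^n\to\theta<\infty$ leads to
a family of harmonic functions $H^\theta$, and they asked what else the boundary
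contains; see also Section II.9 in \cite{AN72}. Lootgieter \cite{L77} then studied
the tail $\sigma$-field of the process, Cohn \cite{C79} represented its bounded
harmonic functions, and Overbeck \cite{O94} found the boundary of some explicitly
solvable processes in continuous time. The most complete results are due to Abraham
and Delmas \cite{AD19}. They identified the local limit of the conditioned tree for
all $\theta<\infty$. In the \emph{high regime} $a_n/\mu^n\to\infty$ they treated
bounded offspring distributions, and the geometric distribution was treated with
Bouaziz in \cite{ABD20}. This determines the boundary in these two cases. For
unbounded $p$ whose generating function blows up at its radius of convergence, it is
conjectured in \cite{AD19} that in the high regime the out-degree of the root tends to
infinity, and that no further harmonic function appears.

To our knowledge the high regime has remained open for all other distributions,
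including the Poisson distribution; see also the introduction of \cite{ADH}. The
known proofs use precise asymptotics of $\mP(Z_n=a_n)$, and for unbounded $p$ these
depend on the fine structure of the tail of $p$. A conditioning which is insensitive
to this structure was introduced by He \cite{H14}, for critical and sub-critical
trees. If the tree is conditioned on its maximal out-degree, then the probability of
the exceptional node cancels from the relevant ratios, however irregular $p$ may be.
The rest of the tree only feels the number of places available for that node, that
is, a size-bias.

Here we apply this idea to the Martin boundary. We prove in Theorem \ref{MainA} that
if $p$ is unbounded, has an exponential moment and satisfies $p_0>0$, then the only
extremal harmonic functions are the $H^\theta$, $0\leq\theta<\infty$, and the one
which describes extinction. No regularity or aperiodicity is assumed. Neither of the
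last two hypotheses can be dropped. In Theorem \ref{MainB} we show that for any
$\omega(k)=o(k)$ there is a distribution with $p_0>0$ and
$\sum_k p_ke^{\omega(k)}<\infty$ which has other extremal harmonic functions. In
Theorem \ref{MainC} we give distributions with $p_0=0$ and arbitrarily light tails
which have a continuum of other extremal harmonic functions. So the conjectures
quoted above are false in general. They are true for log-concave distributions, see
Proposition \ref{logconcave}.

The proof of Theorem \ref{MainA} needs no precise asymptotics in the high regime. We
show that if $Z_n/\mu^n\to\infty$ under a Doob transform, then the population must
have infinitely many bursts, and a bounded number of nodes carry each of them. As in
\cite{H14}, these nodes only size-bias the earlier generations, and such a polynomial
bias cannot pay the exponential cost of the previous burst. To be able to change the
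size of a generation, we add or remove leaves, and this is where $p_0>0$ is used. For
Theorem \ref{MainB} we use the same size-bias constructively: with heavy tails, a
large number of nodes of maximal out-degree can force all the earlier bursts to occur.

Section \ref{sec:prel} collects notations and the known results that we use. In
Section \ref{sec:growth} we rule out fast growth under Doob transforms. In Section
\ref{sec:bias} we study the size-bias created by several nodes of maximal out-degree.
The main theorems are stated and proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

Nothing in this section is new. We write $\mN=\{0,1,2,\ldots\}$.

\subsection{GW trees}

Trees are rooted, ordered and locally finite. For a node $u$ of a tree $\bt$, we
denote by $|u|$ its height and by $k_u(\bt)$ its out-degree. A leaf is a node of
out-degree $0$. We set $r_n(\bt)=\{u\in\bt;\ |u|\leq n\}$.

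Let $p=(p_0,p_1,\ldots)$ be an offspring distribution with mean $\mu$ and generating
function $f$, and let $R$ be the radius of convergence of $f$. We call $p$
\emph{super-critical} if $1<\mu<\infty$, and \emph{bounded} if its support is finite.
Under $\mP$, the tree $\tau$ is a GW tree with offspring distribution $p$, so that
\begin{equation}\label{product}
\mP(r_n(\tau)=\bt)=\prod_{u\in\bt,\,|u|<n}p_{k_u(\bt)}
\end{equation}
for every tree $\bt$ of height at most $n$. Let $\cF_n=\sigma(r_n(\tau))$, let $Z_n$
be the number of nodes at height $n$, and set
$$
Y_n=Z_n/\mu^n,\qquad W=\lim_{n\to\infty}Y_n\quad \mP\text{-a.s.}
$$
Under $\mP_k$ the process $Z$ starts from $k$ individuals. We write
$S_k=X_1+\cdots+X_k$, where the $X_i$ are independent with distribution $p$, and
$\pi(k,j)=\mP(S_k=j)$.

Suppose that $p$ is super-critical, is not a point mass, and satisfies
$\sum_k p_k\,k\log k<\infty$. Then $Y_n=\mE[W|\cF_n]$, the extinction probability is
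$q=\mP(W=0)$, and $W$ has a continuous positive density $w$ on $(0,\infty)$. See
\cite{AN72,D71}.

\subsection{Harmonic functions}

Let $\cS=\{(n,k);\ \mP(Z_n=k)>0\}$. We call $h:\cS\to[0,\infty)$ \emph{harmonic} if
$h(0,1)=1$ and
$$
h(n,k)=\sum_j\pi(k,j)h(n+1,j),\qquad (n,k)\in\cS,
$$
that is, if $h(n,Z_n)$ is a martingale with mean one. We set $h=0$ outside $\cS$. The
harmonic functions form a convex set, whose extremal points make up the minimal
space-time Martin boundary. The Doob transform $\mQ^h$ is the law on trees with
density $h(n,Z_n)$ with respect to $\mP$ on $\cF_n$. It has the same bridges as $\mP$:
if $\mQ^h(Z_n=a)>0$, then
\begin{equation}\label{bridge}
\mQ^h(E\,|\,Z_n=a)=\mP(E\,|\,Z_n=a),\qquad E\in\cF_n.
\end{equation}
For $(i,k),(n,a)\in\cS$ with $i\leq n$, the Martin kernel is
$$
H_{n,a}(i,k)=\frac{\mP_k(Z_{n-i}=a)}{\mP(Z_n=a)}=\frac{\mP(Z_i=k\,|\,Z_n=a)}{\mP(Z_i=k)}.
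$$
The next lemma is general boundary theory, see Chapter 10 in \cite{KSK}.

\begin{lem}\label{lemMartin}
Every harmonic function is a mixture of extremal ones. If $h$ is extremal, then
$\mQ^h$-a.s. $H_{n,Z_n}\to h$ pointwise on $\cS$.
\end{lem}

\subsection{The classical harmonic functions}

Suppose that $p$ is super-critical, $p_0>0$ and $\sum_k p_k\,k\log k<\infty$. Let
$w_k=\sum_{i=1}^k\binom ki q^{k-i}w^{*i}$, and for $\theta\in(0,\infty)$ set
$$
H^\dagger(n,k)=q^{k-1},\qquad H^0(n,k)=\frac{kq^{k-1}}{f'(q)^n},\qquad
H^\theta(n,k)=\frac{\mu^nw_k(\mu^n\theta)}{w(\theta)}.
$$
The following facts are taken from Sections 1.1--1.3 in \cite{AD19}. For $\theta>0$
the convergence comes from the local limit theorem of Dubuc and Seneta \cite{DS76}.
The transform by $H^0$ is Kesten's tree for the process conditioned on extinction.

\begin{lem}\label{lemAD}
The functions $H^\dagger$ and $H^\theta$, $\theta\in[0,\infty)$, are harmonic. We have
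$H_{n,0}\to H^\dagger$. If $(n,a_n)\in\cS$, $a_n>0$ and
$a_n/\mu^n\to\theta\in[0,\infty)$, then $H_{n,a_n}\to H^\theta$. Under the Doob
transform by $H^\dagger$ the tree is a.s. finite. Under the Doob transform by
$H^\theta$ it is a.s. infinite and $Y_n\to\theta$.
\end{lem}

\section{Growth under Doob transforms}\label{sec:growth}

In this section $p$ is super-critical and unbounded, $p_0>0$ and $R>1$. We fix a
harmonic function $h$, and write $\mQ=\mQ^h$ and $\Omega_\infty=\{Y_n\to\infty\}$. Our
goal is to show that $\mQ(\Omega_\infty)=0$. Fix $\gamma\in(0,1]$ with $e^\gamma<R$,
let $F=f(e^\gamma)$, and choose $c_0>0$ such that
\begin{equation}\label{mgf}
\log f(e^s)\leq\mu s+c_0s^2,\qquad 0\leq s\leq\gamma.
\end{equation}
The first lemma is well known.

\begin{lem}\label{lemW}
We have $\mE[e^{sW}]\to1$ as $s\downarrow0$.
\end{lem}

\begin{proof}
Let $\psi_n(s)=\log\mE[e^{sY_n}]$, so that
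$\psi_{n+1}(s)=\log f(e^{\psi_n(s/\mu)})$. Let $c=4c_0/(1-1/\mu)$. By (\ref{mgf}) and
induction, $\psi_n(s)\leq s+cs^2$ for $0\leq s\leq\min(1/c,\gamma/2)$. Now use Fatou's
lemma.
\end{proof}

Next we show that on $\Omega_\infty$ the growth cannot be merely exponential.

\begin{lem}\label{lemfast}
$\mQ$-a.s. on $\Omega_\infty$, we have $\limsup_n Z_n^{1/n}=\infty$.
\end{lem}

\begin{proof}
Fix $B>\mu$ and choose $N\geq B^2$ with $p_N>0$. Let $n$ be large, and let
$(n,a)\in\cS$ with $\mu^n\leq a\leq B^n$. Set $\ell=\lceil n/2\rceil$, $z_n=a$, and
$z_i=N\lceil a\mu^{i-n}/N\rceil$ for $\ell\leq i<n$.

The number $z_\ell$ is a positive multiple of $N$ and is at most $N^\ell$. So there is
a tree with out-degrees in $\{0,N\}$ which has $z_\ell$ nodes at height $\ell$ and at
most $z_\ell$ nodes at each smaller height: take the generation sizes
$z_{i-1}=N\lceil z_i/N^2\rceil$ for $2\leq i\leq\ell$. Hence
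$\mP(Z_\ell=z_\ell)\geq\min(p_0,p_N)^{\ell z_\ell}$. For $\ell\leq i<n$ we have
$z_i\geq\mu^\ell$ and $|z_{i+1}-\mu z_i|\leq\mu N$, and $z_{i+1}$ is a multiple of the
greatest common divisor of the support of $p$. The local central limit theorem gives
$\pi(z_i,z_{i+1})\geq cz_i^{-1/2}\geq B^{-n}$. Since $z_\ell=O(a\mu^{-n/2})$ and
$a\geq\mu^n$, we get
$$
\mP(Z_n=a)\geq\exp(-Cna\mu^{-n/2}),
$$
where $C$ depends neither on $n$ nor on $a$.

On the other hand, if $\mu z\leq(1-n^{-2})a$, then (\ref{mgf}) with $s=1/(2c_0n^2)$
gives
$$
\pi(z,a)\leq\exp(-sa+\mu sz+c_0s^2z)\leq\exp(-a/(4c_0n^4)).
$$
Dividing the two bounds and using (\ref{bridge}), we see that for large $n$,
$$
\mQ\big(\mu^n\leq Z_n\leq B^n,\ Y_{n-1}\leq(1-n^{-2})Y_n\big)\leq\exp(-\mu^n/(8c_0n^4)).
$$
This is summable, and $\prod_{n\geq2}(1-n^{-2})>0$. By the Borel-Cantelli lemma,
$(Y_n)$ is $\mQ$-a.s. bounded on the event that $\mu^n\leq Z_n\leq B^n$ for all large
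$n$. As $B$ is arbitrary, the lemma follows.
\end{proof}

We have no a priori control on $h(n,z)$ as a function of $z$. We get around this by
forgetting the leaves of generation $n$. Let $K_n$ be the number of nodes at height
$n$ which are not leaves, and set
$$
b(z,K)=\binom zK(1-p_0)^Kp_0^{z-K},\qquad
g(n,K)=\mE[h(n+1,S_K)\,|\,X_1,\ldots,X_K>0].
$$
For $n\geq1$, $(n,z)\in\cS$ and $E\in\cF_n$, we have
\begin{equation}\label{leaves}
h(n,z)=\sum_Kb(z,K)g(n,K),\qquad
\mQ(E,\,K_n=K)=g(n,K)\,\mE[b(Z_n,K);E].
\end{equation}
So given $K_n=K$, the first $n$ generations are weighted by the explicit function
$b(Z_n,K)$. We say that a pair $(z,K)$ with $z\geq K$ is \emph{$(n,\lambda)$-good} if
$$
b(z+d,K)\leq e^\lambda b(z,K)\quad\text{for some integer }d\in[\mu^n,2\mu^n].
$$
Let $\Gamma_n(\lambda)$ be the event that $(Z_n,K_n)$ is $(n,\lambda)$-good.

\begin{lem}\label{lemgood}
For every $k$ with $p_k>0$ there are constants $C_k$ and $n_k\geq1$ such that, for
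every $\lambda\geq0$ and every $(\cF_n)$-stopping time $T\geq n_k$,
$$
\mQ(Z_1=k,\ T<\infty,\ \Gamma_T(\lambda)\text{ fails})\leq C_ke^{-\lambda}.
$$
\end{lem}

\begin{proof}
Choose $k'>k$ with $p_{k'}>0$. Let $(Z'_n,n\geq1)$ be a GW process with $Z_1'=k'-k$,
and set $h'(n,z)=\mE[h(n,z+Z'_n)]$. By the branching property, under
$\mP(\cdot|Z_1=k)$ the process $(h'(n,Z_n),n\geq1)$ is a non-negative martingale
starting from $h(1,k')$. Since $w$ is positive, there are $c>0$ and $n_k$ such that
$\mP(\mu^n\leq Z'_n\leq2\mu^n)\geq c$ for $n\geq n_k$. For such $n$, if $(z,K)$ is not
$(n,\lambda)$-good, then
$$
b(z,K)\leq c^{-1}e^{-\lambda}\,\mE[b(z+Z'_n,K)].
$$
Multiply by $g(n,K)$ and sum over these $K$. By (\ref{leaves}),
$$
\mQ(Z_1=k,\ T=n,\ \Gamma_n(\lambda)\text{ fails})
\leq c^{-1}e^{-\lambda}\,\mE[h'(n,Z_n);Z_1=k,\ T=n].
$$
By optional stopping, the last expectations add up to at most $h(1,k')$.
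\end{proof}

At a good pair, the size of the generation can be lowered at a small cost. Set
$\kappa=2e/p_0$.

\begin{lem}\label{lembin}
Let $(z,K)$ be $(n,\lambda)$-good with $0\leq\lambda\leq\mu^n$, and let $u\geq0$
satisfy $\kappa(2\mu^n+u)\leq z$. Then for every integer $y\in[z-u,z]$,
$$
b(z,K)\leq b(y,K)\exp\Big(u\Big(\frac{\lambda}{\mu^n}+\kappa\,\frac{2\mu^n+u}{z}\Big)\Big).
$$
\end{lem}

\begin{proof}
Let $s=\lambda\mu^{-n}\leq1$ and $v=(2\mu^n+u)/z\leq1/\kappa$. The ratio
$$
\rho(x)=\frac{b(x,K)}{b(x-1,K)}=\frac{p_0x}{x-K}
$$
is non-increasing in $x>K$. With $d$ as in the definition of a good pair, we get
$\rho(z+d)\leq e^{\lambda/d}\leq e^s$, that is, $z+d-K\geq p_0e^{-s}(z+d)$. So for
$z-u\leq x\leq z$,
$$
\frac{x-K}{z+d}\geq p_0e^{-s}-v\geq p_0e^{-s}(1-\kappa v/2)\geq p_0e^{-s-\kappa v}.
$$
Hence $x>K$ and $\rho(x)\leq e^{s+\kappa v}$. Take the product over $y<x\leq z$.
\end{proof}

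We can now show that an exceptional generation is produced by a bounded number of
nodes. Set $\eta=\gamma/(12\kappa)$ and $m=\lceil1/\eta\rceil$, and choose
$L\geq1/\eta$ with $\gamma\eta L/2\geq1+\log(1+F/p_0)$. The \emph{leading nodes} at a
given height are the $m$ nodes of largest out-degree there, with ties broken from left
to right. If there are fewer than $m$ nodes, all of them are leading. Let $U_n$ be the
number of nodes at height $n$ whose parent is not leading.

\begin{lem}\label{lemcond}
$\mQ$-a.s. on $\Omega_\infty$, we have $U_n\leq LZ_{n-1}$ for all large $n$.
\end{lem}

\begin{proof}
By Lemma \ref{lemgood} and the Borel-Cantelli lemma, $\mQ$-a.s. $\Gamma_n(n)$ holds
for all large $n$. So it is enough to prove that for large $n$,
\begin{equation}\label{condbound}
\mQ(\Gamma_n(n),\ Z_{n-1}\geq2\mu^n,\ U_n>LZ_{n-1})\leq\exp(-2\mu^n).
\end{equation}
Let $(\bt,K)$ be a value of $(r_n(\tau),K_n)$ in this event, and write $z=Z_{n-1}$ and
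$a=Z_n$. The non-leading nodes at height $n-1$ have out-degree at most
$a/m\leq\eta a$. Collect them from left to right until their total out-degree $u$
reaches $\eta U_n$, and let $I$ be the set so obtained. Then
$\eta Lz\leq u\leq2\eta a$. Also $2\mu^n\leq z\leq a/L\leq\eta a$, so that
$\kappa(2\mu^n+u)/a\leq\gamma/4$. When $n\mu^{-n}\leq\gamma/4$, Lemma \ref{lembin}
gives
$$
b(a,K)\leq b(a-u,K)e^{\gamma u/2}\leq b(a-u,K)e^{\gamma u}e^{-\gamma\eta Lz/2}.
$$
Let $\bt'$ be obtained from $\bt$ by deleting the children of the nodes in $I$. By
(\ref{product}) and (\ref{leaves}),
$$
\mQ(r_n(\tau)=\bt,K_n=K)\leq\mQ(r_n(\tau)=\bt',K_n=K)\,e^{-\gamma\eta Lz/2}
\prod_{v\in I}\frac{p_{k_v(\bt)}e^{\gamma k_v(\bt)}}{p_0}.
$$
The tree $\bt$ is determined by $\bt'$, $I$ and $(k_v(\bt),v\in I)$. For fixed $\bt'$,
the sum of the last product over all choices of $I$ and of these out-degrees is at
most $(1+F/p_0)^z$. By the choice of $L$,
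$$
e^{-\gamma\eta Lz/2}(1+F/p_0)^z\leq e^{-z}\leq\exp(-2\mu^n).
$$
Summing over $(\bt',K)$ gives (\ref{condbound}).
\end{proof}

Set
$$
A=\max\big(2L,\ \kappa(L+1),\ 3\mu,\ 3\gamma^{-1}\log F\big),\qquad
\delta=\frac{\gamma}{6\kappa L(L+1)}.
$$
We call $n$ a \emph{burst} if $Z_n\geq AZ_{n-1}>0$. Let $T_j$ be the first burst
strictly after $j$, with $T_j=\infty$ if there is none. The next lemma is the central
step. In its proof we keep the leading nodes of one burst and erase the previous
burst.

\begin{lem}\label{lemtwo}
$\mQ$-a.s. on $\Omega_\infty$, all but finitely many pairs of consecutive bursts $j<n$
satisfy $\delta Z_nZ_j<Z_{n-1}^2$.
\end{lem}

\begin{proof}
For $j<n$, let $E_{j,n}$ be the event that $T_j=n$, that $\Gamma_n(j)$ holds, and that
$$
Z_j\geq\max(AZ_{j-1},\mu^j),\quad Z_{n-1}\geq2\mu^n,\quad U_n\leq LZ_{n-1},\quad
Z_{n-1}^2\leq\delta Z_nZ_j.
$$
By Lemma \ref{lemgood}, $\mQ$-a.s. $\Gamma_{T_j}(j)$ holds for all large $j$ with
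$T_j<\infty$. In view of Lemma \ref{lemcond}, it is enough to show that
$\sum_j\sum_{n>j}\mQ(E_{j,n})<\infty$. Below $j$ is large, and all bounds are uniform
in $n>j$.

On $E_{j,n}$ we have $\kappa(2\mu^n+LZ_{n-1})\leq\kappa(L+1)Z_{n-1}\leq Z_n$. So we may
apply Lemma \ref{lembin} with $u=LZ_{n-1}$. The exponent there is at most
$LjY_{n-1}+\kappa L(L+1)Z_{n-1}^2/Z_n$. Hence on $E_{j,n}$, for every integer
$x\in[Z_n-LZ_{n-1},Z_n]$,
\begin{equation}\label{lower}
b(Z_n,K_n)\leq\Lambda\,b(x,K_n),\qquad\text{where }\Lambda=\exp(LjY_{n-1}+\gamma Z_j/6).
\end{equation}

Let $J_n$ be the set of integers $y\in[\mu^{n-1}/2,\mu^{n-1}]$ with $(n-1,y)\in\cS$.
Fix $y\in J_n$ and set
$$
\Psi_n(y)=\mE[h(n,S_y);S_y\geq Ay].
$$
Under $\mP$, on the event $\{Z_{n-1}\geq2\mu^n\}$, select $y$ distinct nodes at height
$n-1$ uniformly at random, and let $S'$ be the sum of their out-degrees. Given
$\cF_{n-1}$, the variable $S'$ is distributed as $S_y$. Given $\cF_n$, since $y\geq2m$,
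all the leading nodes are selected with probability at least
$$
\Big(\frac{y}{2Z_{n-1}}\Big)^m\geq(4Y_{n-1})^{-m}\geq e^{-4mY_{n-1}}.
$$
If this happens and the conditions that $E_{j,n}$ puts on $r_n(\tau)$ hold, then
$Z_n-LZ_{n-1}\leq S'\leq Z_n$. In particular $S'\geq AZ_{n-1}/2\geq Ay$. So whenever
$(r_n(\tau),K)$ is a value of $(r_n(\tau),K_n)$ in $E_{j,n}$, (\ref{lower}) gives
$$
b(Z_n,K)\leq\Lambda e^{4mY_{n-1}}\,\mE[b(S',K);S'\geq Ay\,|\,\cF_n].
$$
Multiply by $g(n,K)$, sum over $K$ and take expectations. Since $\Lambda$ is
$\cF_{n-1}$-measurable, (\ref{leaves}) yields
$$
\mQ(E_{j,n})\leq\Psi_n(y)\,
\mE\big[e^{(Lj+4m)Y_{n-1}+\gamma Z_j/6};\ Z_j\geq\max(AZ_{j-1},\mu^j)\big].
$$
By Jensen's inequality, the branching property and Lemma \ref{lemW},
$$
\mE[e^{(Lj+4m)Y_{n-1}}|\cF_j]\leq\big(\mE[e^{(Lj+4m)\mu^{-j}W}]\big)^{Z_j}\leq e^{\gamma Z_j/6}.
$$
Moreover $\mE[e^{\gamma Z_j}|\cF_{j-1}]=F^{Z_{j-1}}\leq e^{\gamma AZ_{j-1}/3}$.
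Therefore
\begin{equation}\label{upper}
\mQ(E_{j,n})\leq\Psi_n(y)\,\mE\big[e^{\gamma Z_j-\gamma AZ_{j-1}/3-\gamma\mu^j/3}\big]
\leq e^{-\gamma\mu^j/3}\,\Psi_n(y).
\end{equation}

It remains to eliminate the unknown factor $\Psi_n(y)$. Let $B_{j,n}$ be the event
that $1/2\leq Y_i\leq1$ for $j\leq i<n$. Since $\mP(1/2<W<1)>0$, there is $c>0$ such
that $\mP(B_{j,n})\geq c$ for all large $j$ and all $n>j$. On $B_{j,n}$ there is no
burst strictly between $j$ and $n$, because $A>2\mu$. So
$$
\mQ(T_j=n)\geq\mE[\Psi_n(Z_{n-1});B_{j,n}]\geq c\min_{y\in J_n}\Psi_n(y).
$$
Combined with (\ref{upper}), this gives
$$
\sum_{n>j}\mQ(E_{j,n})\leq c^{-1}e^{-\gamma\mu^j/3}\sum_{n>j}\mQ(T_j=n)
\leq c^{-1}e^{-\gamma\mu^j/3},
$$
which is summable in $j$.
\end{proof}

\begin{theo}\label{Growth}
Suppose that $p$ is super-critical and unbounded, $p_0>0$ and $R>1$. Then
$\mQ^h(Z_n/\mu^n\to\infty)=0$ for every harmonic function $h$.
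\end{theo}

\begin{proof}
We argue $\mQ$-a.s. on $\Omega_\infty$. By Lemma \ref{lemfast} there are infinitely
many bursts. If $j<n$ are large consecutive bursts, then $Z_{n-1}\leq A^{n-1-j}Z_j$,
and Lemma \ref{lemtwo} gives
$$
Z_n/Z_j<\delta^{-1}(Z_{n-1}/Z_j)^2\leq(A^2/\delta)^{n-j}.
$$
Between bursts, each generation is at most $A$ times the previous one. So
$Z_n=O((A^2/\delta)^n)$, which contradicts Lemma \ref{lemfast}.
\end{proof}

\section{Size-biasing by nodes of maximal out-degree}\label{sec:bias}

We now add to a bounded distribution a very rare out-degree $N$. By a weight which
depends only on $W$, we force $K$ nodes of this out-degree to appear in one
generation. Near the root, their effect is the bias $W^K$. The limiting trees below
were obtained by penalization in \cite{ADe20}. The constants of Section
\ref{sec:growth} are no longer in use.

\begin{theo}\label{Bias}
Let $p$ be bounded with transcendental mean $\mu>1$, let $K\geq1$ be an integer and
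let $\lambda>0$. Let $\varepsilon=\varepsilon_N$ satisfy
$N/\log N\leq\log(1/\varepsilon)=o(N)$, and let $\mP^N$ be the law of the GW tree with
offspring distribution $p^N=(1-\varepsilon)p+\varepsilon\ind_{\{N\}}$. Set
$n=\lceil2\log_\mu\log N\rceil$. Then there are Borel functions
$G_N:[0,\infty)\to[0,1]$ with $G_N(0)=0$ such that the probability measures $\mQ_N$
proportional to $G_N(W)\,\mP^N$ satisfy, as $N\to\infty$,
$$
\mQ_N(Z_n\geq N)\to1\qquad\text{and}\qquad
\int\xi\,d\mQ_N\to\frac{\mE[\xi\,W^Ke^{-\lambda W}]}{\mE[W^Ke^{-\lambda W}]},
$$
for every fixed $i$ and every bounded $\cF_i$-measurable $\xi$. Under $\mP^N$, the
variable $W$ is defined with the mean $\mu_N$ of $p^N$.
\end{theo}

\begin{proof}
Let $D$ be the maximum of the support of $p$, and let $N>D$, so that
$\mu\leq\mu_N\leq\mu+\varepsilon N$. Set
$$
\theta=N\mu^{-n},\qquad M=n+\lceil3\log_\mu N\rceil,\qquad
c_i=\mu^{\min(i,M)}\mu_N^{(i-M)_+},
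$$
and let $V_i=Z_i/c_i$ and $V=\lim_iV_i=(\mu_N/\mu)^MW$. Note that $\theta$ is of order
$N/\log^2N$, that $D^n=o(\theta)$, and that $(\mu_N/\mu)^M\to1$.

There is $\delta\in(0,1/2)$ such that the only sum of at most $K$ integer powers of
$\mu$ within $2\delta$ of $K$ is the sum of $K$ ones. Indeed, suppose that other such
sums converge to $K$. Along a subsequence, each exponent is constant or tends to
$-\infty$. In the limit, the powers with constant exponent add up to $K$. As $\mu$ is
transcendental, they must be $K$ ones, a contradiction.

Let $E=\{|V/\theta-K|\leq\delta\}$, and define $G_N(W)=e^{-\lambda V}\ind_E$. Call a
node \emph{heavy} if its out-degree is $N$ and its height is less than $M$. Let $B$ be
the event that there are exactly $K$ heavy nodes, all at height $n-1$. We first show
that
\begin{equation}\label{symdiff}
\mP^N(E\,\triangle\,B)=O(\varepsilon^{K+1/2}).
\end{equation}

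Explore the nodes below height $M$ in breadth-first order. As long as at most $K$ heavy
nodes have been found, at most $L=M(1+KN)D^M$ nodes below height $M$ have been
discovered. So the probability that there are more than $K$ heavy nodes is at most
$(\varepsilon L)^{K+1}$. This is $O(\varepsilon^{K+1/2})$, since $L$ is bounded by a
power of $N$.

Let $\chi_i$ be the number of heavy nodes at height $i$. Let $T$ be the least
$i\in\{1,\ldots,n\}$ with $\chi_{i-1}>0$, and $T=n$ if there is none. This is a
stopping time. Set
$$
\Delta_i=Z_{i+1}-(c_{i+1}/c_i)Z_i-(N-\mu)\chi_i.
$$
Given $\cF_i$, this is a sum of $Z_i$ independent centered variables, bounded in
absolute value by $D$ if $i<M$ and by $N$ if $i\geq M$. If $i=T+l\geq M$, then
$N^2\leq\mu^{2l/3}$. Let $\eta=\delta/(12K(K+2))$. By Hoeffding's inequality, for each
$l\geq0$ the bound
\begin{equation}\label{hoeff}
|\Delta_{T+l}|\leq\frac{\eta}{(l+1)^2}(Z_{T+l}+N\mu^l)
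\end{equation}
fails with probability at most $2\exp(-\eta^2N\mu^{l/3}/(2D^2(l+1)^4))$. The sum over
$l$ is $O(e^{-cN})$ for some $c>0$, hence $O(\varepsilon^{K+1/2})$.

Now suppose that there are at most $K$ heavy nodes and that (\ref{hoeff}) holds for all
$l$. Let $\theta'=N\mu^{-T}\geq\theta$. Give each heavy node $u$ the mass
$N\mu^{-|u|-1}$, which is at most $\theta'$. Write the total mass as $\theta\sigma$, so
that $\sigma$ is a sum of at most $K$ integer powers of $\mu$. Note that
$\theta'\leq\theta\max(\sigma,1)$. For $i\geq T$, the variable $V_i$ differs from the
mass of the heavy nodes below height $i$ by at most
$$
D^n+K+\sum_{0\leq l<i-T}\frac{\eta}{(l+1)^2}(V_{T+l}+\theta').
$$
For large $N$, it follows by induction on $i$ that this error is at most
$\delta\theta'/(4K)$ and that $V_i\leq(K+1)\theta'$. Hence
$$
|V/\theta-\sigma|\leq\frac{\delta}{4K}\max(\sigma,1).
$$
If $B$ holds, then $\sigma=K$ and so $E$ holds. If $E$ holds, then $\sigma\leq4K$, so
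$|\sigma-K|\leq2\delta$, and $B$ holds by the choice of $\delta$. This proves
(\ref{symdiff}).

Next we factor out the heavy nodes. Write $V=\sum_{|u|=n-1}V^u$, where $V^u$ is the
contribution of the descendants of $u$. Given $\cF_{n-1}$, the sub-trees above these
nodes are i.i.d. For one of them, set
\begin{align*}
\alpha&=\mE^N[e^{-\lambda V^u};\ \text{the sub-tree has no heavy node}],\\
\beta&=\mE^N[e^{-\lambda V^u};\ \text{its root $u$ is its only heavy node}].
\end{align*}
The variable $V^u$ has mean $(1+o(1))\mu^{1-n}$. Its second moment is $O(\mu^{-2n})$,
because the variance of $p^N$ is bounded. The sub-tree has a heavy node with
probability at most $\varepsilon L=o(\mu^{-n})$. So
$\alpha=1-(\lambda+o(1))\mu^{1-n}$. Given that $u$ is heavy, $V^u$ has mean
$(1+o(1))\theta$, and another heavy node occurs with probability at most
$\varepsilon L$. By Markov's inequality,
$\beta\geq\frac12\varepsilon e^{-3\lambda\theta}=\varepsilon^{1+o(1)}$.

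For large $N$ the variable $\xi$ is $\cF_{n-1}$-measurable, and then
\begin{align*}
\mE^N[\xi e^{-\lambda V};B]
&=\beta^K\,\mE\Big[\xi\,(1-\varepsilon)^{Z_0+\cdots+Z_{n-2}}
\binom{Z_{n-1}}{K}\alpha^{Z_{n-1}-K}\Big]\\
&=\frac{\beta^K\mu^{K(n-1)}}{K!}\big(\mE[\xi\,W^Ke^{-\lambda W}]+o(1)\big).
\end{align*}
The last step is bounded convergence, since $y^Ke^{-\lambda y/2}$ is bounded on
$[0,\infty)$. The prefactor does not depend on $\xi$, and $\varepsilon^{K+1/2}$ is
negligible compared with it. By (\ref{symdiff}) we may replace $B$ by $E$. Dividing by
the case $\xi=1$ gives the second convergence, and also $\mQ_N(B)\to1$. Finally
$Z_n\geq N$ on $B$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{theo}\label{MainA}
Suppose that $p$ is super-critical and unbounded, $p_0>0$ and $R>1$. Then the extremal
harmonic functions are exactly $H^\dagger$ and $H^\theta$, $\theta\in[0,\infty)$.
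Every harmonic function has a unique representation
$$
h=\alpha H^\dagger+\int_{[0,\infty)}H^\theta\,\nu(d\theta),
$$
where $\alpha\geq0$ and $\nu$ is a measure of mass $1-\alpha$. Under $\mQ^h$, the
sequence $Z_n/\mu^n$ converges a.s. to a finite limit, $\alpha$ is the probability of
extinction, and $\nu$ is the law of the limit restricted to non-extinction.
\end{theo}

\begin{proof}
Let $h$ be extremal. By Lemma \ref{lemMartin} and Theorem \ref{Growth}, there is a
trajectory $(a_n)$ of the process such that $H_{n,a_n}\to h$ and
$\theta=\liminf_na_n/\mu^n<\infty$. If it hits $0$, then $h=H^\dagger$ by Lemma
\ref{lemAD}. Otherwise $a_n/\mu^n\to\theta$ along a subsequence. We can complete this
subsequence to a full sequence as in Lemma \ref{lemAD}, because for $N>\mu$ with
$p_N>0$, all positive multiples of $N$ up to $N^n$ are possible values of $Z_n$. So
$h=H^\theta$.

By Lemma \ref{lemMartin}, every harmonic function now has a representation as stated.
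The last part of Lemma \ref{lemAD} gives the convergence of $Z_n/\mu^n$ and identifies
$\alpha$ and $\nu$. So the representation is unique, and this implies that $H^\dagger$
and all the $H^\theta$ are extremal.
\end{proof}

\begin{remark}
For bounded $p$ there is exactly one more extremal function, under which every node
has the largest possible out-degree \cite{AD19}. So the minimal boundary is now known
for every super-critical $p$ with $p_0>0$ and $R>1$.
\end{remark}

\begin{remark}
Let $p$ be sub-critical and unbounded, with $f(s)=s$ for some $s\in(1,R)$. Then Theorem
\ref{MainA} applies to the conjugate distribution $\hat p_k=p_ks^{k-1}$. The map
$\hat h\mapsto s^{k-1}\hat h(n,k)$ is an affine bijection from the harmonic functions
of $\hat p$ onto those of $p$, so the latter are determined too.
\end{remark}

No sub-exponential moment can replace the assumption $R>1$ in Theorem \ref{MainA}.

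\begin{theo}\label{MainB}
Let $\omega:\mN\to[0,\infty)$ satisfy $\omega(k)=o(k)$. Then there are an unbounded
super-critical distribution $p$, with $p_0>0$, all moments finite and
$\sum_kp_ke^{\omega(k)}<\infty$, and an extremal harmonic function $h$ such that
$\mQ^h$-a.s. $\limsup_nZ_n^{1/n}=\infty$. In particular $h$ differs from $H^\dagger$
and from every $H^\theta$.
\end{theo}

\begin{proof}
We may assume that $\omega(k)\geq k/\log k$ for $k\geq2$. We construct inductively
increasing integers $N_j>2$ and $n_j$, bounded distributions
$$
p^{(j)}=(1-\varepsilon_j)p^{(j-1)}+\varepsilon_j\ind_{\{N_j\}}
$$
with transcendental means, and Borel functions $G_j:[0,\infty)\to[0,1]$ with
$G_j(0)=0$, such that
\begin{equation}\label{induct}
\mE^{(j)}[\xi_j\,G_j(W)]<0.
\end{equation}
Here $\mE^{(j)}$ refers to $p^{(j)}$, and
$$
\xi_j=-1+\sum_{i=1}^j2^i\ind_{A_i^c},\qquad
A_i=\{Z_{n_i}\geq i^{n_i},\text{ and }Z_l\leq N_i^l\text{ for all }l\leq n_i\}.
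$$
We start with $G_0=\ind_{(0,\infty)}$ and any $p^{(0)}$ on $\{0,2\}$ with
transcendental mean in $(1,2)$.

Assume (\ref{induct}). We claim that $\mE^{(j)}[\xi_jW^Ke^{-\lambda W}]<0$ for some
$K\geq1$ and $\lambda>0$. Suppose not, and let $\varphi\geq0$ be continuous with
compact support in $(0,\infty)$. By the law of large numbers for Poisson variables,
$$
\sum_{K\geq1}\varphi(K/\lambda)\frac{(\lambda W)^K}{K!}e^{-\lambda W}\to\varphi(W)
$$
boundedly as $\lambda\to\infty$. So $\mE^{(j)}[\xi_j\varphi(W)]\geq0$. The signed
measure $\mE^{(j)}[\xi_j;W\in\cdot\,]$ is then non-negative on $(0,\infty)$, which
contradicts (\ref{induct}).

Apply Theorem \ref{Bias} to $p^{(j)}$, $K$ and $\lambda$, with a rational
$\varepsilon\in[e^{-3\omega(N)},e^{-2\omega(N)}]$. The new mean is again
transcendental. Let $N_{j+1}$, $\varepsilon_{j+1}$, $n_{j+1}$ and $G_{j+1}$ be the $N$,
$\varepsilon$, $n$ and $G_N$ of that theorem. As $N\to\infty$, the integral
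$\int\xi_j\,d\mQ_N$ has a negative limit. Since $n=O(\log\log N)$, we also have
$\mQ_N(A_{j+1})\to1$. So (\ref{induct}) holds at rank $j+1$ if $N$ is large enough.

We put one more condition on $N$. Let $u_j(z)=\mE^{(j)}[G_j(W)|Z_{n_j}=z]$, with
$u_j(z)=0$ when this is undefined. By the Markov property, (\ref{induct}) says that
the bounded $\cF_{n_j}$-measurable variable $\xi_ju_j(Z_{n_j})$ has negative
expectation. This remains true for all offspring distributions within some total
variation distance $\rho_j>0$ of $p^{(j)}$. We take $N$ so large that
$\varepsilon_{j+1}\leq2^{-j-1}\min(1,\rho_1,\ldots,\rho_j)$.

Then $p^{(j)}$ converges to an unbounded distribution $p$ with
$0<p_0\leq p_0^{(0)}<1/2$ and $p_1=0$. Since $p_{N_j}\leq e^{-2\omega(N_j)}$, we have
$\sum_kp_ke^{\omega(k)}<\infty$. So $p$ has all moments and is super-critical. Under
$p$ we have $\mE[\xi_ju_j(Z_{n_j})]<0$ for all $j\geq1$. Hence the probability measure
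$\widetilde\mQ_j$ proportional to $u_j(Z_{n_j})\,\mP$ is well defined, and
$$
\widetilde\mQ_j(A_i^c)<2^{-i},\qquad 1\leq i\leq j.
$$
For $n\leq n_j$, its density on $\cF_n$ has the form $h_j(n,Z_n)$, with
$h_j(n,k)\leq1/\mP(Z_n=k)$. Let $h$ be a pointwise limit of the $h_j$ along a
subsequence. Each $A_i$ allows only finitely many values of $r_{n_i}(\tau)$, so for
every $n$ the laws of $r_n(\tau)$ under the $\widetilde\mQ_j$ are tight. Therefore the
densities $h(n,Z_n)$ define consistent probability measures, that is, $h$ is harmonic.
Moreover $\mQ^h(A_i^c)\leq2^{-i}$ for all $i$. By the Borel-Cantelli lemma,
$\mQ^h$-a.s. $\limsup_nZ_n^{1/n}=\infty$. By Lemma \ref{lemMartin}, some extremal
harmonic function has the same property. The last statement follows from Lemma
\ref{lemAD}.
\end{proof}

When $p_0=0$ no moment condition helps, as the next theorem depends only on the support
of $p$.

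\begin{theo}\label{MainC}
Let $(N_i)$ be integers with $N_1\geq2$ and $N_i>N_{i-1}^i$ for $i\geq2$. Let $p$ have
finite mean and support $\{N_1,N_2,\ldots\}$. Then there is a continuum of sequences
$(a_n)$ with $(n,a_n)\in\cS$ and $a_n^{1/n}\to\infty$ such that
\begin{equation}\label{rigid}
\mP(Z_i=a_i\text{ for all }i\leq n\,|\,Z_n=a_n)=1,\qquad n\geq1.
\end{equation}
For each of them, $h(n,k)=\ind_{\{k=a_n\}}/\mP(Z_n=a_n)$ is an extremal harmonic
function.
\end{theo}

\begin{proof}
Let $a_0=1$. Given $a=a_{n-1}$, choose any indices $i_1>\cdots>i_a>n$ with
$N_{i_a}\geq4a$, and set $a_n=N_{i_1}+\cdots+N_{i_a}$. Then $(n,a_n)\in\cS$ and
$a_n\geq2^{n!}$. At each step there are infinitely many possible values of $a_n$, so we
get a continuum of sequences.

Take a tree with out-degrees in the support of $p$ and with $Z_n=a_n$. We find nodes at
height $n-1$ of out-degrees $N_{i_1},\ldots,N_{i_a}$, in this order. Suppose that the
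first $\ell-1$ have been found, and write $i=i_\ell$. The remaining nodes at height
$n-1$ have $x=N_{i_\ell}+\cdots+N_{i_a}$ children in total, and
$N_i\leq x<\frac32N_i$. A node below height $n-1$ with out-degree at least $N_i$ would
have at least $N_i$ descendants at height $n-1$. This would give
$x\geq2(N_i-a)\geq\frac32N_i$, which is impossible. Hence
$Z_{n-1}\leq N_{i-1}^{n-1}$. Since $x\geq N_i>N_{i-1}^n$, one of the remaining nodes at
height $n-1$ has out-degree at least $N_i$. As $x<N_{i+1}$, this out-degree is exactly
$N_i$.

After $a$ steps all the nodes at height $n$ are accounted for. The tree has no leaves,
so $Z_{n-1}=a_{n-1}$. By induction we get (\ref{rigid}). It follows that $h$ agrees
with $H_{n,a_n}$ up to time $n$, so $h$ is harmonic. A harmonic function bounded by a
multiple of $h$ vanishes outside the points $(n,a_n)$. It then equals $h$, because its
martingale has mean one. So $h$ is extremal.
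\end{proof}

\begin{remark}\label{conj}
Take $p_{N_i}$ proportional to $\exp(-N_i^2)$, so that $R=\infty$. For such $p$, it is
conjectured in Sections 1.1--1.3 of \cite{AD19} that in the high regime the conditioned
tree converges locally to a tree whose root has infinite out-degree, that
$H_{n,a_n}(i,k)\to0$ for $i\geq1$, and that the boundary contains only the classical
functions. Theorem \ref{MainC} disproves all three statements: given $Z_n=a_n$, the
root has out-degree $a_1$ for every $n$.
\end{remark}

For regular distributions such as the Poisson distribution, a monotonicity argument
shows that the kernel does vanish in the high regime, whether or not $p_0>0$.

\begin{prop}\label{logconcave}
Suppose that $p$ is super-critical, that its support is an unbounded interval of
$\mN$, and that $p_k^2\geq p_{k-1}p_{k+1}$ for $k\geq1$. If $(n,a_n)\in\cS$ and
$a_n/\mu^n\to\infty$, then $H_{n,a_n}(i,k)\to0$ for all $(i,k)\in\cS$ with $i\geq1$.
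\end{prop}

\begin{proof}
The ratios $p_{k+1}/p_k$ decrease to $1/R<1$, so for every $k$ we have
$f(s)/s^k\to\infty$ as $s\uparrow R$. Convolution preserves log-concavity, so
$\pi(k,j)\pi(k,j'-x)\geq\pi(k,j')\pi(k,j-x)$ for $j\leq j'$ and $x\geq0$. Summing
against $\pi(k'-k,x)$ gives the classical inequality (see \cite{KP60})
$$
\pi(k,j)\pi(k',j')\geq\pi(k,j')\pi(k',j),\qquad k\leq k',\ j\leq j'.
$$
By the Cauchy-Binet formula it also holds for the powers of the matrix $\pi$. Hence
$\mP(Z_i\leq k\,|\,Z_n=a)$ is non-increasing in $a$.

We compare with the exponential martingales, which are also used in \cite{AD19}. Fix
$s=s_1\in(1,R)$ and define $s_{l+1}\in(1,s_l)$ by $f(s_{l+1})=s_l$. By convexity
$s_{l+1}-1\leq(s_l-1)/\mu$. Setting $h(n,k)=s_n^k/f(s)$ for $n\geq1$ defines a harmonic
function. Under $\mQ^h$, the mean of $Z_n$ is
$s_nf(s)^{-1}\prod_{l=1}^nf'(s_l)=O(\mu^n)$, so $\mQ^h(Z_n\leq a_n)\to1$. By
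(\ref{bridge}) and monotonicity,
$$
\mP(Z_i\leq k\,|\,Z_n=a_n)\,\mQ^h(Z_n\leq a_n)\leq\mQ^h(Z_i\leq k)\leq s^k/f(s).
$$
Let $n\to\infty$ and then $s\uparrow R$.
\end{proof}

\begin{remark}
Two questions remain open. Outside the log-concave case, we do not determine which
mixtures of the extremal functions in Theorem \ref{MainA} occur as limits of Martin
kernels. And when $R=1$ or $p_0=0$, Theorems \ref{MainB} and \ref{MainC} show that
additional extremal functions can exist, but we do not have a criterion for a given
distribution.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABD20} R. Abraham, A. Bouaziz and J.-F. Delmas. Very fat geometric
Galton-Watson trees. \emph{ESAIM Probab. Stat.} 24 (2020). arXiv:1709.09403.

\bibitem{ADe20} R. Abraham and P. Debs. Penalization of Galton-Watson processes.
\emph{Stochastic Process. Appl.} 130 (2020). arXiv:1803.10611.

\bibitem{AD19} R. Abraham and J.-F. Delmas. Asymptotic properties of expansive
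Galton-Watson trees. \emph{Electron. J. Probab.} 24 (2019). arXiv:1712.04650. Section
numbers refer to the arXiv version.

\bibitem{ADH} R. Abraham, J.-F. Delmas and H. He. Brownian continuum random tree
conditioned to be large. arXiv:2202.10258.

\bibitem{AN70} K. B. Athreya and P. Ney. The local limit theorem and some related
aspects of super-critical branching processes. \emph{Trans. Amer. Math. Soc.} 152
(1970), 233--251.

\bibitem{AN72} K. B. Athreya and P. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{C79} H. Cohn. Harmonic functions for a class of Markov chains.
\emph{J. Austral. Math. Soc. Ser. A} 28 (1979), 413--422.

\bibitem{D71} S. Dubuc. Probl\`emes relatifs \`a l'it\'eration de fonctions
sugg\'er\'es par les processus en cascade. \emph{Ann. Inst. Fourier} 21 (1971),
171--251.

\bibitem{DS76} S. Dubuc and E. Seneta. The local limit theorem for the Galton-Watson
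process. \emph{Ann. Probab.} 4 (1976), 490--496.

\bibitem{H14} X. He. Conditioning Galton-Watson trees on large maximal out-degree.
\emph{J. Theoret. Probab.} 30 (2017). arXiv:1412.1972.

\bibitem{KP60} S. Karlin and F. Proschan. P\'olya type distributions of convolutions.
\emph{Ann. Math. Statist.} 31 (1960), 721--736.

\bibitem{KSK} J. G. Kemeny, J. L. Snell and A. W. Knapp. \emph{Denumerable Markov
Chains}. Second edition, Springer, 1976.

\bibitem{L77} J.-C. Lootgieter. La $\sigma$-alg\`ebre asymptotique d'une cha\^{\i}ne de
Galton-Watson. \emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 193--230.

\bibitem{O94} L. Overbeck. Martin boundaries of some branching processes.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30 (1994), 181--195.

\end{thebibliography}

\end{document}
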